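\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tC}{\boxtimes_{\mc{C}}}
\newcommand{\BC}{\mc{B}(\mc{C})}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Bimodule categories form a monoidal $2$-category]{A short proof that bimodule categories form a monoidal $2$-category}
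\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greenough's theorem that the bimodule categories over a finite tensor category $\mc{C}$ form a monoidal 2-category under the relative tensor product. We choose the product and its constraints so that every structural 2-cell, including those involving the unit, is the identity on pure tensors. All the axioms of Kapranov and Voevodsky then follow from one uniqueness statement. The proof includes the construction of the relative product from Deligne's product, and it applies to all locally finite bimodule categories over any field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

In this paper we revisit the monoidal structure that the relative tensor product $\tC$ puts on bimodule categories. Throughout, $\mc{C}$ is a finite tensor category over an arbitrary field $k$, and $\BC$ is the 2-category of locally finite $\mc{C}$-bimodule categories, right exact bimodule functors and bimodule natural transformations.

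For bimodules over a ring, one proves the pentagon and triangle axioms by evaluating both sides on pure tensors. Our aim is to make the same argument work one categorical level higher. It gives, in \S\ref{sec:proof}, a new proof of the main theorem of \cite{Gr}.

\begin{thm}\label{thm:main}
The product $\tC$ exists on $\BC$ and makes it a monoidal 2-category in the sense of Kapranov and Voevodsky \cite{KV}, with unit $\mc{C}$. The finite bimodule categories form a monoidal sub-2-category.
\end{thm}

Local finiteness is the usual hypothesis for the existence of Deligne's product, whose existence \cite{Gr} presupposes. We use it for nothing else, and it cannot simply be omitted, even for $\mc{C}=Vec$ (Remark \ref{rem:scope}).

The proof rests on two choices. First, we make the universal balanced functor $(m,n)\mapsto m\odot n$ injective on objects. Functors can then be extended along it exactly, rather than up to an isomorphism that has to be carried through every later diagram. Second, we treat $\unit\in\mc{C}$ as a balanced functor of \emph{no} variables, so that the pure tensors of $\mc{C}\tC\mc{M}$ are only the objects $\unit\odot m$. The associativity and unit constraints can now be taken to satisfy
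\[
a\bigl(x\odot(y\odot z)\bigr)=(x\odot y)\odot z,\qquad l(\unit\odot x)=x,\qquad r(x\odot\unit)=x,
\]
and each structural 2-cell is defined as the unique one that is the identity on pure tensors. No polytope needs a verification of its own.

The relative product goes back to Tambara \cite{Ta} and to Etingof, Nikshych and Ostrik \cite{ENO}. Its existence for finite module categories is proved in \cite{DSS}, by realizing them as categories of modules over algebras in $\mc{C}$. Greenough \cite{Gr} assembles the associator from intermediate equivalences and treats the polytopes by type. The closest work to ours is that of Schaumann \cite[\S3]{Sc}, who obtains a tricategory of finite bimodule categories. He takes existence from \cite{DSS}, sets up the structure and axioms for auxiliary multi-module categories, and transfers them along a 2-functor. Gainutdinov and Laugwitz \cite{GL} have recently sketched a proof for finite bimodule categories from the universal property. More general Morita higher categories are built in \cite{JS,Dec}. The proof below needs no transfer of structure, no internal homs and no presentation of module categories by algebras, and it uses no result of these papers.

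Several of its ingredients are borrowed. Deriving a monoidal structure from universal multimaps, with the unit representing the nullary ones, is the theory of representable multicategories \cite{He}, and Bourke \cite{Bo} uses multicategories in constructing monoidal bicategories. Shulman \cite{Sh}, working with double categories, proves all the axioms of a monoidal bicategory by uniqueness of comparison cells. Lemma \ref{lem:lift} is the familiar lifting property of functors injective on objects \cite{JT}. The monad in \S\ref{sec:exist} is the central monad of \cite{DS}; see \cite{ENO} for the relative product as a center and \cite[\S5]{FSS} for a comonadic description. Our contribution is to combine the two choices above, which removes the coherence calculations.

\section{Preliminaries}

This section fixes conventions and states what we take from the literature. A general reference is \cite{EGNO}.

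\subsection{Module categories, Deligne's product}
Abelian categories are small and $k$-linear. Such a category is \emph{locally finite} if its hom spaces are finite dimensional and its objects have finite length, and \emph{finite} if it also has a projective generator. A functor of several variables is called \emph{right exact} if it is linear and right exact in each variable. We write $\Rex$ for categories of such functors; their cokernels are computed pointwise.

Of $\mc{C}$ we use only that it is finite and rigid monoidal, with bilinear product. A \emph{bimodule category} is an abelian category with right exact left and right actions of $\mc{C}$, commuting up to a coherent isomorphism. (By rigidity the actions are then exact in each variable.) Products in $\mc{C}$ and actions are written by juxtaposition, and their associativity and unit isomorphisms are suppressed as usual.

\begin{thm}[{\cite[5.13]{De}, \cite{LF}; see \cite[\S1.11]{EGNO}}]\label{thm:deligne}
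For locally finite $\mc{M}$ and $\mc{N}$ there are a locally finite category $\mc{M}\boxtimes\mc{N}$ and a right exact functor $\boxtimes:\mc{M}\times\mc{N}\to\mc{M}\boxtimes\mc{N}$ inducing an equivalence $\Rex(\mc{M}\boxtimes\mc{N},\mc{A})\simeq\Rex(\mc{M},\mc{N};\mc{A})$ for every abelian $\mc{A}$. If $\mc{M}$ and $\mc{N}$ are finite, so is $\mc{M}\boxtimes\mc{N}$.
\end{thm}

\subsection{Monoidal 2-categories}\label{sec:KV}
A monoidal structure on a 2-category (\cite[\S4]{KV}, recalled in \cite[\S2.2]{Gr}) consists of an object $I$, products $AB$ of objects, products $uB$ and $Bu$ of a 1-cell or 2-cell $u$ with an object, and 1-cells
\[
a_{A,B,D}:A(BD)\to(AB)D,\qquad l_A:IA\to A,\qquad r_A:AI\to A.
\]
As in \cite{Gr}, these are to be invertible in the sense of being equivalences. In addition, for 1-cells $A\xrightarrow{u}A'\xrightarrow{u'}A''$ and $v:B\to B'$ there are invertible \emph{structural 2-cells}
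\begin{equation}\label{eq:cells}
\begin{aligned}
\otimes_{u,v}&:\ uB'\circ Av\Rightarrow A'v\circ uB,\\
\otimes_{u,u',B}&:\ u'B\circ uB\Rightarrow(u'\circ u)B,\\
a_{u,B,D}&:\ (uB)D\circ a_{A,B,D}\Rightarrow a_{A',B,D}\circ u(BD),\\
a_{A,B,D,E}&:\ a_{A,B,D}E\circ a_{A,BD,E}\circ Aa_{B,D,E}\Rightarrow a_{AB,D,E}\circ a_{A,B,DE},\\
l_u&:\ l_{A'}\circ Iu\Rightarrow u\circ l_A,\\
r_u&:\ r_{A'}\circ uI\Rightarrow u\circ r_A,\\
\lambda_{A,B}&:\ l_AB\circ a_{I,A,B}\Rightarrow l_{AB},\\
\mu_{A,B}&:\ r_AB\circ a_{A,I,B}\Rightarrow Al_B,\\
\rho_{A,B}&:\ r_{AB}\circ a_{A,B,I}\Rightarrow Ar_B,\\
\epsilon&:\ r_I\Rightarrow l_I,
\end{aligned}
\end{equation}
together with the versions of the second and third lines that have the 1-cells in the other positions.

The axioms are a long list of commuting polytopes. We need only two features that they all share.
\begin{itemize}
\item[(A1)] An axiom concerns some arbitrary objects and some arbitrary 1-cells and 2-cells between them, its \emph{variables}. It equates two pastings with the same boundary. Their vertices are bracketed products of variable objects and $I$. Their edges and faces are formed from the variables, $a,l,r$ and the structural 2-cells by composing and by multiplying with objects.
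\item[(A2)] The axioms hold when the product is a strictly associative and unital strict 2-functor, and $a,l,r$ and all structural 2-cells are identities.
\end{itemize}

\section{Balanced Functors and the Relative Tensor Product}

\subsection{Definitions and first properties}
Let $\mc{M}_1,\dots,\mc{M}_n,\mc{P}$ be bimodule categories and let $F:\mc{M}_1\times\dots\times\mc{M}_n\to\mc{P}$ be right exact. The expression $F(m_1,\dots,m_n)$ has $n+1$ \emph{walls}: the opening bracket, the commas and the closing bracket. A \emph{slide} across a wall is an isomorphism, natural in all variables, that moves an object $X\in\mc{C}$ from the left of the wall to its right:
\begin{gather*}
XF(m_1,\dots)\to F(Xm_1,\dots),\qquad F(\dots,m_nX)\to F(\dots,m_n)X,\\
F(\dots,m_iX,m_{i+1},\dots)\to F(\dots,m_i,Xm_{i+1},\dots).
\end{gather*}
We allow $n=0$. Then $F$ is an object of $\mc{P}$, it is itself the only wall, and a slide has the form $XF\to FX$.

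\begin{defn}
A \emph{multimap} is a right exact functor with a slide across each wall, such that
\begin{itemize}
\item[(S1)] sliding $XY$ across a wall is the same as sliding $Y$ and then $X$;
\item[(S2)] sliding $X$ across one wall commutes with sliding $Y$ across another.
\end{itemize}
Multimaps form a category $\Mult(\mc{M}_1,\dots,\mc{M}_n;\mc{P})$, whose morphisms are the natural transformations commuting with all slides. An equality of multimaps always includes equality of their slides.
\end{defn}

By (S1) and invertibility, the slide of $\unit$ is the identity. A multimap of one variable is precisely a 1-cell of $\BC$. The object $\unit\in\mc{C}$, with the slide $X\unit=\unit X$, is a multimap of no variables.

Suppose that a multimap $G$ is substituted for one variable of a multimap $F$. Each wall of $F(\dots,G(\dots),\dots)$ is a run of consecutive walls of $F$ and $G$, and we slide across it by crossing these in turn. For example,
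\[
F(mX,\unit,n)\to F(m,X\unit,n)=F(m,\unit X,n)\to F(m,\unit,Xn).
\]

\begin{lem}\label{lem:subst}
Substitution produces multimaps, is functorial in $F$ and $G$, and is strictly unital. The result of several substitutions does not depend on the order in which they are made.
\end{lem}

\begin{proof}
In the nested expression, slides of two objects across two different walls commute. This is (S2) if the walls belong to the same functor, and naturality of the slides of $F$ otherwise. So the composite satisfies (S2). Sliding $XY$ across a run of walls means sliding $Y$ and then $X$ across the first, $Y$ and then $X$ across the second, and so on. Commuting the slides of $X$ to the end gives (S1). A morphism of $F$ or of $G$ commutes with each single slide, by definition or by naturality. Finally, the slides of an iterated composite are read off from the fully expanded expression, which does not depend on the order of substitution.
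\end{proof}

\begin{defn}
Let $\mc{M}$ be a right and $\mc{N}$ a left module category. A right exact functor $F:\mc{M}\times\mc{N}\to\mc{A}$ to an abelian category is \emph{balanced} if it is equipped with a slide $b_{m,X,n}:F(mX,n)\to F(m,Xn)$ satisfying (S1). Such functors form a category $\Bal(\mc{M},\mc{N};\mc{A})$. A \emph{relative tensor product} is an abelian category $\mc{M}\tC\mc{N}$ with a balanced functor $(m,n)\mapsto m\odot n$ into it, such that restriction
\begin{equation}\label{eq:univ}
\Rex(\mc{M}\tC\mc{N},\mc{A})\longrightarrow\Bal(\mc{M},\mc{N};\mc{A})
\end{equation}
is an equivalence for every abelian $\mc{A}$.
\end{defn}

\subsection{Existence of the relative tensor product}\label{sec:exist}

\begin{prop}\label{prop:exist}
If the Deligne product $\mc{K}=\mc{M}\boxtimes\mc{N}$ exists, then so does $\mc{M}\tC\mc{N}$. It is locally finite, or finite, when $\mc{K}$ is.
\end{prop}

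\begin{proof}
We specify right exact functors on $\mc{K}$, and transformations between them, on the objects $m\boxtimes n$, and we write $F(m,n)$ for $F(m\boxtimes n)$. Let ${}^*X$ be the dual of $X$ with $\ev_X:X\,{}^*X\to\unit$ and $\coev_X:\unit\to{}^*XX$. Define $H:\mc{C}^{op}\times\mc{C}\to\Rex(\mc{K},\mc{K})$ by
\[
H(X,Y)(m,n)=mY\boxtimes{}^*Xn,\qquad\text{and put}\quad T_X=H(X,X).
\]

\emph{Step 1: a monad.} Let $P$ be a projective generator of $\mc{C}$ and let $E=\End(P)$. The canonical map $\Hom(P,Y)\otimes_EH(X,P)\to H(X,Y)$ is invertible, since it is so for $Y=P$ and both sides are right exact in $Y$. Hence a morphism $\xi_P$ out of $T_P$ satisfying $\xi_PH(P,g)=\xi_PH(g,P)$ for all $g\in E$ extends to a unique dinatural family $(\xi_X)$, given by $\xi_XH(X,f)=\xi_PH(f,P)$ for $f:P\to X$. So the coend $T=\int^XT_X$ exists, as the cokernel of a map $T_P^{\oplus\dim E}\to T_P$. The same description shows that it is preserved by composition with right exact functors on either side. The maps
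\[
\id=T_{\unit}\to T,\qquad T_YT_X=T_{XY}\to T
\]
therefore make $T$ a right exact monad. It is associative and unital because the product of $\mc{C}$ is.

\emph{Step 2: balancings are right actions.} Let $F:\mc{K}\to\mc{A}$ be right exact. By Step 1, a right action $\xi:FT\to F$ is a dinatural family $\xi_X:F(mX,{}^*Xn)\to F(m,n)$ with $\xi_{\unit}=\id$ and $\xi_{XY}=\xi_X\circ\xi_YT_X$. By the zigzag identities, the formulas
\[
(\xi_X)_{m,n}=F(m,\ev_Xn)\circ b_{m,X,{}^*Xn},\qquad
b_{m,X,n}=(\xi_X)_{m,Xn}\circ F(mX,\coev_Xn)
\]
are inverse bijections between dinatural families $\xi$ and natural families $b$. Since $\ev_{XY}=\ev_X\circ(X\,\ev_Y\,{}^*X)$, the two conditions on $\xi$ become $b_{m,\unit,n}=\id$ and (S1). These force $b$ to be invertible. Indeed, with $X^*$ the other dual of $X$, consider
\[
F(m,Xn)\to F(mXX^*,Xn)\xrightarrow{\ b\ }F(mX,X^*Xn)\to F(mX,n).
\]
In either composite of this map with $b_{m,X,n}$, (S1) merges the two slides into a slide of $XX^*$ or $X^*X$. Naturality replaces this by the slide of $\unit$, and what remains is a zigzag identity. Thus balancings of $F$ are the same as right $T$-actions, compatibly with natural transformations and with postcomposition.

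\emph{Step 3: modules.} Let $\mc{K}^T$ be the category of $T$-modules $(t,\tau:Tt\to t)$, and let $\Phi:\mc{K}\to\mc{K}^T$ be the free module functor. As $T$ is right exact, $\mc{K}^T$ is abelian and the forgetful functor to $\mc{K}$ is exact and faithful. So $\mc{K}^T$ inherits local finiteness, and $\Phi$ preserves projective generators.

The multiplication of $T$ is a right action on $\Phi$. Hence $G\mapsto G\Phi$ takes right exact functors on $\mc{K}^T$ to right exact functors on $\mc{K}$ with a right action. In the other direction, send $(F,\xi)$ to the right exact functor
\[
\overline{F}(t,\tau)=\coker(\xi_t-F\tau:FTt\to Ft).
\]
The split coequalizer $FTT\rightrightarrows FT\to F$ gives $\overline{F}\Phi\cong F$, compatibly with the actions. The coequalizer $\Phi Tt\rightrightarrows\Phi t\to(t,\tau)$ gives $\overline{G\Phi}\cong G$. Both isomorphisms are natural, so by Step 2 the category $\mc{K}^T$, with $m\odot n=\Phi(m\boxtimes n)$, is a relative tensor product.
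\end{proof}

\subsection{Normalization and bimodule structure}

\begin{lem}\label{lem:lift}
Let $j:\mc{S}\to\mc{Q}$ be a functor that is injective on objects. Let $G:\mc{Q}\to\mc{A}$ be a functor and $\theta:Gj\to F$ a natural isomorphism. Then there is a natural isomorphism $\theta':G\to G'$ with $G'j=F$ and $\theta'j=\theta$.
\end{lem}

\begin{proof}
Put $G'(js)=Fs$ and $\theta'_{js}=\theta_s$. On all other objects put $G'q=Gq$ and $\theta'_q=\id$. Define $G'$ on morphisms by conjugating $G$ with $\theta'$.
\end{proof}

For each pair $\mc{M},\mc{N}\in\BC$ we now fix a product $\mc{M}\tC\mc{N}$ \emph{in which $\odot$ is injective on objects}. To obtain one, take the product given by Theorem \ref{thm:deligne} and Proposition \ref{prop:exist}, and adjoin a new isomorphic copy of $m\odot n$ for each pair $(m,n)$. This product has the following properties.
\begin{itemize}
\item[(E1)] Every balanced functor is \emph{equal} to the restriction of a right exact functor on $\mc{M}\tC\mc{N}$.
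\item[(E2)] A transformation between two restrictions that commutes with the balancings extends uniquely. In particular, equations between transformations can be tested on the objects $m\odot n$.
\item[(E3)] If a balanced functor depends right exactly on further variables, with balancing natural in them, then its extension also depends right exactly on them.
\end{itemize}
Here (E1) follows from Lemma \ref{lem:lift}, and (E2) says that \eqref{eq:univ} is fully faithful. For (E3), extend at each value of the further variables. The result is functorial and linear in them by (E2). It is right exact in them because \eqref{eq:univ} is an equivalence and cokernels on both sides are pointwise.

\begin{prop}\label{prop:bimod}
The category $\mc{M}\tC\mc{N}$ has a bimodule structure with
\[
X(m\odot n)=Xm\odot n,\qquad (m\odot n)Y=m\odot nY,
\]
for which $\odot$ is a multimap whose two outer slides are identities.
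\end{prop}

\begin{proof}
The right-hand sides are balanced in $(m,n)$, so (E1) and (E3) give right exact actions satisfying these equations as balanced functors. The constraints of the left action on $\mc{M}$ and of the right action on $\mc{N}$ commute with the balancing, by its naturality, and so does the identity of $Xm\odot nY$. By (E2) they extend to constraints for $\mc{M}\tC\mc{N}$. The coherence axioms hold on the objects $m\odot n$, hence everywhere. The instances of (S1) and (S2) involving the outer slides of $\odot$ restate these definitions.
\end{proof}

\section{Associativity and Unit Constraints}

\subsection{The universal property of iterated products}

\begin{prop}\label{prop:context}
Let $\Gamma$ and $\Delta$ be finite, possibly empty, lists of bimodule categories. Substitution of $\odot$ and of $\unit$ gives equivalences
\begin{align*}
\Mult(\Gamma,\mc{M}\tC\mc{N},\Delta;\mc{P})&\longrightarrow\Mult(\Gamma,\mc{M},\mc{N},\Delta;\mc{P}),\\
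\Mult(\Gamma,\mc{C},\Delta;\mc{P})&\longrightarrow\Mult(\Gamma,\Delta;\mc{P}).
\end{align*}
\end{prop}

\begin{proof}
A multimap $F(\dots,m,n,\dots)$ is balanced in $(m,n)$. By (E1) and (E3) it equals $\overline{F}(\dots,m\odot n,\dots)$ for a right exact $\overline{F}$. Every other slide of $F$ commutes with the balancing, by (S2). By (E2) and Proposition \ref{prop:bimod} it therefore extends uniquely to a slide of $\overline{F}$. Naturality, (S1) and (S2) can be tested on $m\odot n$, so $\overline{F}$ is a multimap restricting to $F$. In the same way, a morphism between the restrictions of two multimaps extends uniquely, and the extension commutes with the slides because it does so on $m\odot n$. This proves the first equivalence.

For the second, let $G\in\Mult(\Gamma,\Delta;\mc{P})$ and let $s$ be its wall between $\Gamma$ and $\Delta$. We display only the variables $m,n$ next to $s$. Define $G^\sharp$ by placing the new variable $Z\in\mc{C}$ immediately to the left of $s$:
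\[
G^\sharp(m,Z,n)=G(mZ,n).
\]
If $\Gamma$ is empty, this means that $Z$ acts on the value of $G$. The slide to the left of $Z$ is the associativity constraint of the action. The slide to the right of $Z$ is the slide of $G$ across $s$, and the other slides are those of $G$. Conditions (S1) and (S2) follow from those for $G$ and from naturality, and $G^\sharp(m,\unit,n)\cong G(m,n)$ as multimaps.

Conversely, suppose that $G(m,n)=F(m,\unit,n)$. Sliding $Z$ gives an isomorphism
\[
G^\sharp(m,Z,n)=F(mZ,\unit,n)\longrightarrow F(m,Z,n),
\]
natural in $F$. It commutes with the slide to the left of $Z$ by (S1), and with the slides not adjacent to $Z$ by (S2). For the slide to the right of $Z$ we must compare two maps $F(mZX,\unit,n)\to F(m,Z,Xn)$. By (S1), both begin by sliding $X$ to reach $F(mZ,X,n)$. They then slide $Z$ across the first comma and $X$ across the second, in opposite orders, so they agree by (S2). Hence $G\mapsto G^\sharp$ is a quasi-inverse.
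\end{proof}

\begin{defn}
A \emph{word} is an object of $\BC$ (a \emph{letter}), or the symbol $I$, or a formal product $(VW)$ of two words. A word also denotes the bimodule category obtained by reading $I$ as $\mc{C}$ and products as $\tC$. The symbol $I$ is not a letter, although $\mc{C}$ may occur as a letter too. The \emph{pure tensor} $e_W$ is the multimap from the letters of $W$ to $W$ defined by
\[
e_{\mc{M}}=\id_{\mc{M}},\qquad e_I=\unit,\qquad e_{VW}=e_V\odot e_W.
\]
\end{defn}

For instance, $e_{\mc{M}(I\mc{N})}(x,y)=x\odot(\unit\odot y)$.

\begin{cor}\label{cor:words}
If $W$ has letters $\mc{M}_1,\dots,\mc{M}_n$, then the functor
\[
\BC(W,\mc{P})\longrightarrow\Mult(\mc{M}_1,\dots,\mc{M}_n;\mc{P}),\qquad f\mapsto fe_W,
\]
is fully faithful and surjective on objects.
\end{cor}

\begin{proof}
The multimap $e_W$ arises from $\id_W$ by successive substitutions of $\odot$ and $\unit$. So the functor is an equivalence, by Proposition \ref{prop:context}. Given a multimap $F$, choose $f$ and an isomorphism of multimaps $\theta:fe_W\to F$. Since $e_W$ is injective on objects, Lemma \ref{lem:lift} gives $\theta':f\to f'$ with $f'e_W=F$ as functors. Transport the slides of $f$ to $f'$ along $\theta'$. The slides of $f'e_W$ and those of $F$ are then both conjugate by $\theta$ to the slides of $fe_W$, so they are equal.
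\end{proof}

\subsection{The constraints}
By Corollary \ref{cor:words} we may choose, for all objects and all 1-cells $u,v$ of $\BC$, 1-cells $u\tC v$, $a$, $l$ and $r$ satisfying the following equalities of multimaps:
\begin{equation}\label{eq:data}
\begin{gathered}
(u\tC v)(x\odot y)=ux\odot vy,\qquad a\bigl(x\odot(y\odot z)\bigr)=(x\odot y)\odot z,\\
l(\unit\odot x)=x,\qquad r(x\odot\unit)=x.
\end{gathered}
\end{equation}
We take $\id\tC\id=\id$. For 2-cells $\alpha$ and $\beta$, let $\alpha\tC\beta$ be the unique 2-cell with component $\alpha_x\odot\beta_y$ at $x\odot y$. The product of a cell with an object is its product with the identity of that object.

\begin{defn}
Let $V$ and $W$ be words with letters $\mc{M}_1,\dots,\mc{M}_n$ and $\mc{N}_1,\dots,\mc{N}_n$. A 1-cell $f:V\to W$ \emph{lies over} a tuple of 1-cells $f_i:\mc{M}_i\to\mc{N}_i$ if
\[
fe_V=e_W(f_1,\dots,f_n).
\]
Suppose that $f,g:V\to W$ lie over $(f_i)$ and $(g_i)$. A 2-cell $\alpha:f\Rightarrow g$ \emph{lies over} a tuple of 2-cells $\alpha_i:f_i\Rightarrow g_i$ if $\alpha e_V=e_W(\alpha_1,\dots,\alpha_n)$.
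\end{defn}

\begin{lem}\label{lem:over}\leavevmode
\begin{enumerate}
\item If $f,g:V\to W$ lie over $(f_i)$ and $(g_i)$, then exactly one 2-cell $f\Rightarrow g$ lies over each tuple $(\alpha_i:f_i\Rightarrow g_i)$. If the $\alpha_i$ are invertible, it has an inverse lying over $(\alpha_i^{-1})$.
\item If cells lie over tuples, their composites lie over the componentwise composites, and their products lie over the concatenated tuples.
\item For all words $U,V,W$, the 1-cells $a_{U,V,W}$, $l_W$ and $r_W$ lie over identities.
\item A 1-cell lying over identities is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the full faithfulness in Corollary \ref{cor:words}. For (2), let $f:U\to V$, $g:V\to W$ and $h:U'\to V'$ lie over $(f_i)$, $(g_i)$ and $(h_j)$. By Lemma \ref{lem:subst} and \eqref{eq:data},
\[
gfe_U=ge_V(f_i)=e_W(g_if_i),\qquad (f\tC h)e_{UU'}=fe_U\odot he_{U'}=e_{VV'}\bigl((f_i),(h_j)\bigr).
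\]
The same equations for 2-cells handle horizontal composites and products. Vertical composites are preserved because substitution is functorial. For (3), substitute $e_U,e_V,e_W$ into \eqref{eq:data}. For (4), suppose that $fe_V=e_W$, and choose $g$ with $ge_W=e_V$ by Corollary \ref{cor:words}. Then $gf$ and $fg$ lie over identities, so by (1) they are isomorphic to identity 1-cells.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The product of objects was constructed in Propositions \ref{prop:exist} and \ref{prop:bimod}. The products of cells and the 1-cells $a,l,r$ were defined in and after \eqref{eq:data}, and $a,l,r$ are equivalences by Lemma \ref{lem:over}(3),(4). It remains to define the structural 2-cells and to prove the axioms.

\emph{The structural 2-cells.} In each line of \eqref{eq:cells}, regard the objects other than $I$ as letters. By Lemma \ref{lem:over}(2),(3), the source and target 1-cells lie over the same tuple. For example, this tuple is $(u,v)$ for $\otimes_{u,v}$, it is $(\id,\id)$ for $\mu_{A,B}$, and it is empty for $\epsilon$. Define the structural 2-cell to be the unique 2-cell lying over the identity of this tuple. It exists and is invertible by Lemma \ref{lem:over}(1), and its components at pure tensors are identities.

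In the axioms these 2-cells also occur with words in place of the letters, and with 1-cells lying over tuples in place of $u,u',v$. \emph{Such an instance still lies over an identity.} Indeed, its source and target lie over the same tuple, again by Lemma \ref{lem:over}(2),(3). The pure tensors of the new source word are among those of the old one, so the components at them are identities.

\emph{The axioms.} Let $\mc{L}=\coprod_{n\geq0}\BC^n$ be the 2-category of tuples. It is strictly monoidal under concatenation, with the empty tuple as unit. Take any axiom, and regard its variable objects as letters and the unit as the symbol $I$. By (A1), its vertices are words and it equates two pastings $\Pi,\Pi':f\Rightarrow g$.

Each variable cell lies over itself. Each occurrence of $a$, $l$, $r$ or a structural 2-cell lies over an identity. By Lemma \ref{lem:over}(2), $\Pi$ and $\Pi'$ therefore lie over the values of the same two pastings in $\mc{L}$. These values are equal by (A2). Hence $\Pi=\Pi'$ by Lemma \ref{lem:over}(1).

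Finally, $\mc{C}$ is finite, and finite bimodule categories are closed under $\tC$ by Theorem \ref{thm:deligne} and Proposition \ref{prop:exist}. So the structure restricts to them. \qed

\begin{ex}
If a polytope has no variable 2-cell, the argument says that both of its sides are the identity on pure tensors. For the Stasheff polytope one evaluates at $x_1\odot(x_2\odot(x_3\odot(x_4\odot x_5)))$, and for the prism denoted $(\rightarrow\otimes\,1\otimes\bullet)$ in \cite{KV} one evaluates at $x\odot(\unit\odot y)$. A typical polytope with a variable 2-cell $\alpha:u\Rightarrow\tilde{u}$ is the cylinder
\[
(\alpha*l_A)\circ l_u=l_{\tilde{u}}\circ(l_{A'}*I\alpha),
\]
where $*$ denotes whiskering. At $\unit\odot x$ both sides are $\alpha_x$.

The structural 2-cells are not identities in general. At $x\odot(X\odot y)$, for instance, $\mu$ is the balancing $xX\odot y\to x\odot Xy$, up to the isomorphisms $r(x\odot X)\cong xX$ and $l(X\odot y)\cong Xy$.
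\end{ex}

\begin{remark}\label{rem:scope}
Local finiteness entered only through Theorem \ref{thm:deligne}. The same proof applies to any class of abelian bimodule categories that contains $\mc{C}$ and in which relative products exist and remain in the class.

Finite dimensional hom spaces alone do not guarantee this, even for $\mc{C}=Vec$. Let $\mc{M}$ be the opposite of the category of coherent sheaves on $\mathbb{P}^1$, and suppose that $\mc{D}=\mc{M}\boxtimes\mc{M}$ exists and has finite dimensional hom spaces. By the universal property with target $Vec^{op}$, the assignment $d\mapsto\Hom_{\mc{D}}(-\boxtimes-,d)$ embeds $\mc{D}$ fully faithfully into the $Vec$-valued functors of two sheaves that are left exact in each. The essential image is closed under kernels, and by Yoneda's lemma it contains the functors $\Hom(S,-)\otimes\Hom(S',-)$. On $\mathbb{P}^1\times\mathbb{P}^1$, the structure sheaf $\mc{O}_\Delta$ of the diagonal is the cokernel of a map $\mc{O}(-1,-1)\to\mc{O}$. So the image contains
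\[
(S,S')\longmapsto\Hom(\mc{O}_\Delta,\ \mathrm{pr}_1^*S\otimes\mathrm{pr}_2^*S').
\]
This functor vanishes when $S$ or $S'$ is locally free, and when $S$ and $S'$ have disjoint supports. It is therefore a direct sum of nonzero functors indexed by the closed points of $\mathbb{P}^1$. Its endomorphism algebra is thus infinite dimensional, a contradiction. For failure of existence among general abelian categories, see \cite{LF}.
\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[Bo]{Bo} J. Bourke, \emph{Skew structures in 2-category theory and homotopy theory}, J. Homotopy Relat. Struct. \textbf{12} (2017); arXiv:1510.01467.

\bibitem[DS]{DS} B. Day and R. Street, \emph{Centres of monoidal categories of functors}, Contemp. Math. \textbf{431} (2007), 187--202.

\bibitem[Dec]{Dec} T. D. D\'ecoppet, \emph{The Morita theory of fusion 2-categories}, High. Struct. \textbf{7} (2023).

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol. II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

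\bibitem[DSS]{DSS} C. L. Douglas, C. Schommer-Pries and N. Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019); arXiv:1406.4204.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1} (2010); arXiv:0909.3140.

\bibitem[FSS]{FSS} J. Fuchs, G. Schaumann and C. Schweigert, \emph{Module Eilenberg--Watts calculus}, arXiv:2003.12514.

\bibitem[GL]{GL} A. M. Gainutdinov and R. Laugwitz, \emph{Fully exact and fully dualizable module categories}, arXiv:2601.22017.

\bibitem[Gr]{Gr} J. Greenough, \emph{Monoidal 2-structure of bimodule categories}, J. Algebra \textbf{324} (2010); arXiv:0911.4979.

\bibitem[He]{He} C. Hermida, \emph{Representable multicategories}, Adv. Math. \textbf{151} (2000), 164--225.

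\bibitem[JS]{JS} T. Johnson-Freyd and C. Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. \textbf{307} (2017), 147--223.

\bibitem[JT]{JT} A. Joyal and M. Tierney, \emph{Strong stacks and classifying spaces}, Category theory (Como, 1990), Lecture Notes in Math. \textbf{1488}, Springer, 1991, 213--236.

\bibitem[KV]{KV} M. M. Kapranov and V. A. Voevodsky, \emph{2-categories and Zamolodchikov tetrahedra equations}, Proc. Sympos. Pure Math. \textbf{56}, Part 2, Amer. Math. Soc., 1994, 177--259.

\bibitem[LF]{LF} I. L\'opez Franco, \emph{Tensor products of finitely cocomplete and abelian categories}, J. Algebra \textbf{396} (2013); arXiv:1212.1545.

\bibitem[Sc]{Sc} G. Schaumann, \emph{Pivotal tricategories and a categorification of inner-product modules}, Algebr. Represent. Theory \textbf{18} (2015); arXiv:1405.5667.

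\bibitem[Sh]{Sh} M. A. Shulman, \emph{Constructing symmetric monoidal bicategories}, arXiv:1004.0993.

\bibitem[Ta]{Ta} D. Tambara, \emph{A duality for modules over monoidal categories of representations of semisimple Hopf algebras}, J. Algebra \textbf{241} (2001), 515--547.

\end{thebibliography}

\end{document}
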